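\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\xc}{\mathcal{X}}\newcommand{\yc}{\mathcal{Y}}
\newcommand{\pb}{\mathbb{P}}\newcommand{\cb}{\mathbb{C}}
\newcommand{\oc}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Sections of families of hypersurfaces]{Sections of families of hypersurfaces: an elementary proof of Mourougane's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof that the sections of a Zariski general family of hypersurfaces of large degree over a curve are not dense.
\end{abstract}
\maketitle

\section{Introduction}

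Manin~\cite{manin} and Grauert~\cite{grauert} proved that a non-isotrivial family of curves of genus at least two has finitely many sections. In higher dimension, Lang~\cite{lang} proposed the

\begin{conj}
The sections of a family of complex projective varieties of general type are not Zariski dense, unless the family is birationally isotrivial.
\end{conj}

Mourougane~\cite{mourougane} proved non-density for general families of hypersurfaces of large degree that are ``moving enough''. We give a simpler proof of his theorem.

Let $B$ be a smooth connected complex projective curve of genus $g$, let $\lambda$ be a line bundle on $B$, and let $S$ be the space of forms of degree $d$ in $x_0,\dots,x_{n+1}$. A non-zero element $F$ of
$$V:=H^0(B,\lambda)\otimes S$$
defines a hypersurface $\xc_F\subset B\times\pb^{n+1}$, of dimension $n+1$. We regard a section of $\xc_F\to B$ as a morphism $s:B\to\pb^{n+1}$ whose graph lies in $\xc_F$. Its \emph{height} is $h(s):=\deg s^\star\oc(1)$.

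\begin{main}
For every $n\geq1$ there is an integer $d_0(n)$ with the following property. Assume that $d\geq d_0(n)$ and $h^0(B,\lambda)\geq n+2$. Then, for every $F$ in a non-empty Zariski open subset of $V$, all the sections of $\xc_F\to B$ lie in one algebraic subset of $\xc_F$ of dimension at most $n$.
\end{main}

In~\cite{mourougane}, ``moving enough'' means that $\deg\lambda$ is large and is $n+1$ times the degree of a rational function on $B$. Our hypothesis holds as soon as $\deg\lambda\geq g+n+1$, so all these families are covered.

The original proof works on a tower of projectivised jet bundles. It computes nef cones and Segre classes in order to apply holomorphic Morse inequalities, extends Merker's vector fields~\cite{merker}, and handles constant sections through positivity of direct images. None of these tools is needed here. For very general $F$, Abe~\cite{abe} has obtained height inequalities by the normal bundle method of Clemens, Ein and Voisin. Other cases of Lang's conjecture are surveyed in~\cite{xie}. We use none of these results, nor the recently announced work on the conjectures of Vojta and Bombieri--Lang~\cite{openai}.

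If ``general'' is read as ``very general'', as it is in the nef cone computation of~\cite{mourougane}, then the half page of Section~\ref{bounded} is already a complete proof. It gives the

\begin{thm}\label{theo1}
If $d\geq n+2$ and $h^0(B,\lambda)\geq n+2$, then $\xc_F\to B$ has no section at all for $F$ outside a countable union of proper algebraic subsets of $V$.
\end{thm}

One subset is removed for each value of the height. To reach a Zariski open set, we prove in the remaining sections the

\begin{thm}\label{theo2}
Under the hypotheses of the Main Theorem, there are an integer $e$ and a non-empty Zariski open set $U\subset V$ such that, for every $F\in U$, the sections of height greater than $e$ lie in one algebraic subset of $\xc_F$ of dimension at most $n$.
\end{thm}

The ingredients have well-known sources. Theorem~\ref{theo1} combines the classical diagonal form showing that the Tsen--Lang theorem~\cite{lang52} is sharp with a standard specialisation argument (compare~\cite{starr}). Bounding heights by differential equations goes back to Grauert, and our jet spaces are of the kind used by Buium~\cite{buium}. Section~\ref{construction} adapts to moving equations Siu's construction of jet differentials by elimination and counting coefficients~\cite{siu15}. Differentiating along vector fields on a universal family is also Siu's idea~\cite{siu04}, after Clemens~\cite{clemens} and Voisin~\cite{voisin}. We apply it as in~\cite{dmr} and~\cite{mourougane}.

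Two observations make the proof short. First, Section~\ref{bounded} disposes of any bounded range of heights, so we never need positivity along $B$. Second, we let the whole jet of the equation vary. The universal jet space is then just the universal hypersurface over the ring $\cb[t]/(t^{n+1})$, and the obvious vector fields on a universal hypersurface suffice.

\section{Sections of bounded height}\label{bounded}

From now on, $h^0(B,\lambda)\geq n+2$. The Wronskian of $n+2$ linearly independent sections of $\lambda$ is not identically zero. Fix a point $b_0$ where it does not vanish. Taking linear combinations, we get sections $\varphi_0,\dots,\varphi_{n+1}$ of $\lambda$ such that $\varphi_i$ vanishes to order exactly $i$ at $b_0$.

\begin{prop}\label{closed}
Let $d\geq n+2$. For every integer $e$, the equations $F$ for which $\xc_F\to B$ has a section of height at most $e$ lie in a proper algebraic subset $Z_e$ of $V$.
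\end{prop}

\begin{proof}
We may assume $e\geq 2g$. The pairs $(L,[u])$, with $L\in\Pic^e B$ and $0\neq u\in H^0(B,L)^{n+2}$, then form a projective bundle $M$ over $\Pic^e B$. The condition that $F(u)=0$ in $H^0(B,\lambda\otimes L^d)$ is closed in $V\times M$. As $M$ is projective, its projection $Z_e\subset V$ is closed. A section $s$ of height at most $e$ yields such a $u$: multiply its coordinates by the equation of an effective divisor of degree $e-h(s)$.

It remains to find an equation outside $Z_e$. Take
$$F=\varphi_0x_0^d+\varphi_1x_1^d+\dots+\varphi_{n+1}x_{n+1}^d .$$
If $u_i\neq0$, the order of $\varphi_iu_i^d$ at $b_0$ is congruent to $i$ modulo $d$. The non-zero terms of $F(u)$ therefore have distinct orders, and $F(u)\neq0$.
\end{proof}

Theorem~\ref{theo1} follows by removing all the $Z_e$.

\section{Jet spaces and Schwarz lemma}

\subsection{The universal jet space}
Set $R:=\cb[t]/(t^{n+1})$ and view $A:=R\otimes S$ as a complex affine space. An $n$-jet of a curve in $\pb^{n+1}$ is a tuple $\xi=[\xi_0:\dots:\xi_{n+1}]$ of elements of $R$, at least one of them a unit, taken up to multiplication by a unit. Consider the complex variety
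$$J:=\{(G,\xi)\ :\ G\in A,\ \ G(\xi)=0 \text{ in } R\}.$$
We pull back $\oc(1)$ and its sections $x_i$ to $J$ by $(G,\xi)\mapsto\xi(0)\in\pb^{n+1}$.

On the open set $J_i:=\{x_i\neq0\}$ we can normalise $\xi_i=1$. The equation $G(\xi)=0$ then merely expresses the coefficient of $x_i^d$ in terms of the other data. So $J_i$ is an affine space, and the functions $x_l/x_i$, $l\neq i$, are among its coordinates. In particular $J$ is smooth and irreducible, and the complement of $J_0\cup J_1$ has codimension two.

\subsection{Coordinates}
We identify $G\in A$ with the polynomial $f=G(1,Y_1,\dots,Y_{n+1})\in R[Y]$. On $J_0$ we write $\xi=[1:\zeta]$, with
$$\zeta_l=\sum_{j=0}^n z_{l,j}t^j,\qquad y_l:=z_{l,0}=x_l/x_0\qquad(1\leq l\leq n+1).$$
Thus $J_0=\{(f,\zeta)\in A\times R^{n+1}: f(\zeta)=0\}$. Let $E_m$ be the space of polynomials of degree at most $m$ in the $(n+1)^2$ variables $z_{l,j}$, with coefficients in the ring $\cb[A]$ of polynomial functions on $A$.

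On any chart $J_i$ we have $\zeta_l=\xi_l/\xi_0$, and the geometric series shows that the coefficients of $\xi_0(0)^{n+1}/\xi_0\in R$ are regular functions. Hence an element of $E_m$ has a pole of order at most $(n+1)m$ along the divisor $\{x_0=0\}$ of $J$.

\subsection{Lifting sections}
Fix a rational function $\tau$ on $B$ that is a local coordinate at $b_0$. Let $B^\circ\ni b_0$ be the Zariski open set where $\tau$ is regular and neither $d\tau$ nor $\varphi_0$ vanishes. For $b\in B^\circ$, Taylor expansion in $t=\tau-\tau(b)$ is a ring homomorphism $\oc_{B,b}\to R$. Applied to the coefficients of $F/\varphi_0$, it gives an element $\tilde F(b)\in A$. Applied also to a section $s$ of $\xc_F\to B$, it gives a point $\tilde s(b)\in J$ above $\tilde F(b)$ and $s(b)$.

Taylor coefficients are computed by the operators $\frac1{j!}(d/d\tau)^j$, so the maps $\tilde F:B^\circ\to A$ and $\tilde s:B^\circ\to J$ are algebraic. By the choice of $b_0$, the linear map $V\to A$, $F\mapsto\tilde F(b_0)$, is surjective.

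\begin{lem}[Schwarz lemma]\label{schwarz}
Let $Q\in E_m$ be divisible by $y_1^{(n+1)m+1}$ in $\cb[J_0]$. There is an integer $e$ such that, for every $F\in V$ and every section $s$ of $\xc_F\to B$ with $h(s)>e$, the function $Q$ vanishes on $\tilde s(B^\circ)\cap J_0$.
\end{lem}

\begin{proof}
Put $k=(n+1)m$. The rational section $\sigma:=Q\,x_0^k/x_1^{k+1}$ of $\oc(-1)$ is regular on $J_0$ by hypothesis, and on $J_1$ by the bound on the pole of $Q$. It is thus regular outside codimension two, hence on all of $J$. So each $x_i\sigma$ is a polynomial on the affine space $J_i$.

Suppose that $Q$ is non-zero at some point of $\tilde s(B^\circ)\cap J_0$. Then $\tilde s^\star\sigma$ is a non-zero rational section of $s^\star\oc(-1)$, regular on $B^\circ$. Let $b$ be one of the finitely many points of $B\setminus B^\circ$, and choose $i$ with $x_i(s(b))\neq0$. The order of $\tilde s^\star\sigma$ at $b$ is that of $(x_i\sigma)\circ\tilde s$. This is a fixed polynomial in the derivatives, of order at most $n$, of the functions $(x_l/x_i)\circ s$ and of the coefficients of $F/\varphi_0$. The former functions are regular at $b$, and the latter have poles of order at most $\operatorname{ord}_b\varphi_0$. Moreover $d/d\tau$ raises pole orders at $b$ by at most a constant.

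The number of poles of $\tilde s^\star\sigma$, counted with multiplicity, is therefore bounded by an integer $e$ independent of $F$ and $s$. This gives $-h(s)=\deg s^\star\oc(-1)\geq-e$.
\end{proof}

\section{Construction of one differential equation}\label{construction}

We look for an element of $E_{d-1}$ whose restriction to $J_0$ is non-zero and divisible by a high power of $y_1$.

\subsection{Non-vanishing}

\begin{lem}\label{nonzero}
A non-zero $Q\in E_{d-1}$ does not vanish identically on $J_0$.
\end{lem}

\begin{proof}
Write $\zeta=y+\eta$ with $\eta\in(tR)^{n+1}$. For fixed $(f,\eta)$, the condition $f(y+\eta)=0$ is a system of $n+1$ equations in $y\in\cb^{n+1}$. For
$$f=\sum_{j=0}^n t^j\,(Y_{j+1}^d-1),\qquad\eta=0,$$
it reads $y_1^d=\dots=y_{n+1}^d=1$. These $d^{n+1}$ solutions are simple, and evaluation at them is injective on polynomials in $y$ of degree less than $d$. By the implicit function theorem they move continuously with $(f,\eta)$, so evaluation stays injective for all nearby $(f,\eta)$. If $Q$ vanishes on $J_0$, the polynomial $y\mapsto Q(f,y+\eta)$ is zero for all these $(f,\eta)$, and $Q=0$.
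\end{proof}

\subsection{Elimination}
Let $f_0\in\cb[A][y]$ be the value of $f(y)$ at $t=0$, and put $\Delta:=\partial f_0/\partial y_{n+1}$. Split the variables other than $y$ into
$$w:=(z_{l,j})_{1\leq l,j\leq n}\qquad\text{and}\qquad v_j:=z_{n+1,j}\quad(1\leq j\leq n).$$
Give $z_{l,j}$ the weight $j$. Expanding $f(\zeta)$ in powers of $t$, we find that the equations of $J_0$ are
\begin{equation}\label{equations}
f_0=0,\qquad\Delta v_j+H_j=0\quad(1\leq j\leq n),
\end{equation}
where $H_j\in\cb[A][y,w,v_1,\dots,v_{j-1}]$ has degree at most $d$ in $y$ and weight at most $j$.

\begin{lem}\label{elimination}
There is a $\cb[A]$-linear map $E_{d-1}\to\cb[A][y,w]$, $Q\mapsto\hat Q$, such that
$$\Delta^{2nd}Q=\hat Q\ \text{ on }J_0,\qquad\deg_y\hat Q\leq2nd^2,\qquad\deg_w\hat Q\leq nd.$$
\end{lem}

\begin{proof}
We claim that $\Delta^{2j-1}v_j$ agrees on $J_0$ with an element of $\cb[A][y,w]$ of degree at most $(2j-1)d$ in $y$ and of weight at most $j$. Indeed, it equals $-\Delta^{2j-2}H_j$. A product $v_{i_1}\cdots v_{i_p}$ occurring in $H_j$ has all $i_\nu<j$ and $\sum i_\nu\leq j$, whence $\sum(2i_\nu-1)\leq2j-2$. The claim follows by induction on $j$.

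So, if $z$ is either $1$ or one of the $z_{l,j}$, then $\Delta^{2n}z$ agrees on $J_0$ with an element of $\cb[A][y,w]$ of degree at most $2nd$ in $y$ and at most $n$ in $w$. Write each monomial of degree less than $d$ as a product of $d$ such factors $z$, and extend by linearity.
\end{proof}

\subsection{Counting coefficients}

\begin{prop}\label{auxiliary}
For $d\geq d_0(n)$, there are $Q\in E_{d-1}$ and a non-zero $c\in\cb[A][y]$, of degree less than $d$ in $y_{n+1}$, such that
\begin{enumerate}
\item $Q$ is divisible by $y_1^{a}$ in $\cb[J_0]$, where $a:=(n+2)^2d$;
\item $Q|_{J_0}$ vanishes to order at most $nd$ at every point where $c\Delta\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend scalars from $\cb[A]$ to its fraction field $K$. Let $\bar Q$ be the remainder of $\hat Q$ on division by $f_0$, as polynomials in $y_{n+1}$. The polynomial $f_0$ has total degree $d$, and its coefficient of $y_{n+1}^d$ is invertible in $K$. So $\bar Q$ obeys the degree bounds of Lemma~\ref{elimination} and has degree less than $d$ in $y_{n+1}$.

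We ask that $y_1^a$ divide $\bar Q$ in $K[y,w]$. Counting in turn the possible exponents of $y_1$, of $y_{n+1}$, of $y_2,\dots,y_n$ and of the $n^2$ variables $w$, we see that this imposes at most
$$a\cdot d\cdot(2nd^2+1)^{n-1}\cdot(nd+1)^{n^2}\leq C_n\,d^{(n+1)^2-1}$$
$K$-linear conditions on $Q$, where $C_n:=(n+2)^2(2n+1)^{n-1}(n+1)^{n^2}$. The number of coefficients of $Q$ is
$$\binom{d-1+(n+1)^2}{(n+1)^2}\geq\frac{d^{(n+1)^2}}{((n+1)^2)!}.$$
So there is a non-zero solution as soon as $d\geq d_0(n):=C_n\,((n+1)^2)!+1$.

Clear the denominators in $Q$, in $\bar Q$ and in the quotient of the division. Then $0\neq Q\in E_{d-1}$, $\bar Q\in y_1^a\,\cb[A][y,w]$, and
$$\Delta^{2nd}Q=\bar Q\quad\text{on }J_0.$$
In the polynomial ring $\cb[J_0]$, the coordinate $y_1$ does not divide $\Delta$. This proves (1).

By Lemma~\ref{nonzero}, $\bar Q\neq0$. Let $c$ be a non-zero coefficient of $\bar Q$, viewed as a polynomial in $w$. Take a point of $J_0$ where $c\Delta\neq0$, and consider the subvariety of $J_0$ through it on which $f$ and $y$ are constant. By~\eqref{equations}, this is an affine space with coordinates $w$. On it, $Q=\bar Q/\Delta^{2nd}$ is a non-zero polynomial of degree at most $nd$, so it vanishes to order at most $nd$ at our point. Restriction can only increase the order of vanishing, and (2) follows.
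\end{proof}

\section{Non-density of sections}

\subsection{Vector fields}
The tangent space of $J_0$ at $(f,\zeta)$ consists of the vectors $(\dot f,\dot\zeta)\in A\times R^{n+1}$ such that
$$\dot f(\zeta)+\sum_{l=1}^{n+1}\dot\zeta_l\,\frac{\partial f}{\partial Y_l}(\zeta)=0.$$
Let $(\epsilon_l)$ be the standard basis of $R^{n+1}$. The following vector fields on $A\times R^{n+1}$ are therefore tangent to $J_0$:
\begin{equation}\label{fields}
(\dot f,\dot\zeta)=\Big(-r\frac{\partial f}{\partial Y_l},\ r\epsilon_l\Big),
\qquad
(\dot f,\dot\zeta)=\big((Y_l-\zeta_l)\,q,\ 0\big).
\end{equation}
Here $1\leq l\leq n+1$, the element $r$ runs through a $\cb$-basis of $R$, and $q$ runs through a $\cb$-basis of the polynomials of degree less than $d$ in $R[Y]$.

\begin{lem}\label{span}
The vector fields~\eqref{fields} map $E_m$ into $E_{m+1}$, and they span the tangent space of $J_0$ at every point.
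\end{lem}

\begin{proof}
Their coefficients have degree at most one in the $z_{l,j}$, which gives the first assertion. Given a tangent vector, subtract a combination of fields of the first kind to make $\dot\zeta=0$. Then $\dot f(\zeta)=0$, and Taylor's formula at $\zeta$ gives $\dot f=\sum_l(Y_l-\zeta_l)q_l$ with $\deg q_l<d$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo2}}
Take $Q$ and $c$ from Proposition~\ref{auxiliary}. Let $Q_1,\dots,Q_N$ be all the polynomials obtained by differentiating $Q$ at most $nd$ times along the fields~\eqref{fields}, including $Q$ itself. By Lemma~\ref{span} and Proposition~\ref{auxiliary}(2), they lie in $E_{(n+1)d}$ and have no common zero on $J_0\cap\{c\Delta\neq0\}$. Each differentiation loses at most one factor $y_1$, so they are divisible by $y_1^{a-nd}$ in $\cb[J_0]$.

Since $a-nd>(n+1)^2d$, Lemma~\ref{schwarz} applies to every $Q_\nu$. Let $e$ be the largest of the resulting bounds. Then, for every $F$ and every section $s$,
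\begin{equation}\label{conclusion}
h(s)>e\quad\Longrightarrow\quad c\Delta=0\ \text{ on }\ \tilde s(B^\circ)\cap J_0.
\end{equation}

Let $A^\circ\subset A$ be the non-empty Zariski open set of those $f$ for which $f_0(y)$ is irreducible and of degree $d$ in $y_{n+1}$, and $c(f,y)$ is a non-zero polynomial in $y$. For such an $f$, both $c$ and $\Delta$ are non-zero and have degree less than $d$ in $y_{n+1}$, so $f_0$ does not divide $c\Delta$.

The set $U:=\{F\in V:\tilde F(b_0)\in A^\circ\}$ is Zariski open, and it is non-empty because $F\mapsto\tilde F(b_0)$ is surjective. For $F\in U$, the set $B_F:=\tilde F^{-1}(A^\circ)$ is open and dense in $B$. Let $\yc_F$ be the Zariski closure of
$$\big\{(b,x)\in\xc_F\ :\ b\in B_F,\ \text{ and }\ x_0=0\ \text{ or }\ (c\Delta)(\tilde F(b),y)=0\big\}.$$
The fibres of this set over $B_F$ have dimension at most $n-1$, so $\dim\yc_F\leq n$. By~\eqref{conclusion}, a section of height greater than $e$ lies in $\yc_F$ over $B_F$, hence over all of $B$.\qed

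\subsection{Proof of the Main Theorem}
Take $e$ and $U$ from Theorem~\ref{theo2}. Since $d_0(n)\geq n+2$, Proposition~\ref{closed} shows that $U\setminus Z_e$ is a non-empty Zariski open subset of $V$. For $F$ in this set, every section of $\xc_F\to B$ has height greater than $e$, and so lies in $\yc_F$.\qed

\end{document}
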